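# Dimension-free entropy contraction for anharmonic oscillators driven by controllable linear diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Moral and Horton proved exponential stability, in entropy and Wasserstein distance, for a linear diffusion killed by a quadratic potential and started from a Gaussian law. We extend this to convex potentials and general initial laws. The diffusion may be degenerate, unstable and non-reversible, and the potential may contain unbounded curvature and hard walls. The contraction constant comes from a deterministic linear-quadratic problem. It is dimension-free, and it is optimal at every time for quadratic potentials. As an application, integrated Brownian motion killed outside a convex set of diameter $\ell$ has spectral gap at least $\ell^{-2/3}/124$ in every dimension.

## 1. Introduction

Let $dX_t=AX_t\,dt+B\,dw_t$ in $\mathbb R^r$, where $w$ is an $m$-dimensional Brownian motion, $B$ is injective and $(A,B)$ is controllable. Put $R=BB'$ and

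$$K_tf(x)=\mathbb E_x\Big[f(X_t)\,e^{-\int_0^tV(X_s)\,ds}\Big],\qquad \Phi_t\mu=\frac{\mu K_t}{\mu K_t1}.$$

Thus $\Phi_t\mu$ is the law of the particle conditioned on survival.

### Known results

Del Moral and Horton [1] treat $V=\frac12x'Sx$ with $(A,S)$ observable. They compute the ground state and the quasi-stationary law from Riccati equations. Their main stability theorem (Theorem 3.4) gives, for **Gaussian** $\mu$ and $\nu$,

$$W_2(\Phi_t\mu,\Phi_t\nu)=O(e^{-\beta t}),\qquad \operatorname{Ent}(\Phi_t\mu\,|\,\Phi_t\nu)=O(e^{-2\beta t}),$$

where $\beta$ is a decay rate of the closed-loop matrix. For other initial laws they obtain a total variation bound. They prove entropy contraction and a spectral gap for the ground-state process when $R>0$ and $AR=RA'$.

The other relevant results fall into three groups.

* **Quadratic potentials.** The ground-state process is an Ornstein–Uhlenbeck process, whose spectrum [2] and sharp decay rates [3] are known. Nguyen and Park [4] recently proved exponential stability in $\chi^p$, total variation and $W_2$ for the related linear filter, with non-Gaussian initial laws, detectability and nondegenerate noise.
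* **General potentials.** Lyapunov methods give exponential convergence in weighted norms [5], including for killed kinetic processes [6]. They allow much more general coefficients than we do. Their rates come from minorization or compactness, and are not uniform in the dimension, the potential or the domain.
* **Convex potentials.** Log-concavity and dimension-free rates are known for reversible elliptic models [7, 8]. Whiteley [9] proves Wasserstein contraction for linear drifts with isotropic noise and log-concave weights.

### What is new

We prove dimension-free entropy contraction for non-quadratic convex potentials under controllability, with neither ellipticity nor reversibility. To my knowledge, no such estimate was known for degenerate noise, even for the quartic kinetic oscillator or for integrated Brownian motion in a convex set. For quadratic potentials the theorem gives the rates of [1] for arbitrary initial laws.

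The proof combines Borell's control proof of the Prékopa–Leindler inequality [10], displacement convexity [11], and the shifted chain rule of Altschuler and Chewi [12]. The key step is to cut off the difference of two optimally controlled paths in a way that respects the convexity of the potential. Partial interpolation was used in a similar spirit for Gibbs samplers by Ascolani, Lavenant and Zanella [13].

## 2. Results

Write $|x|_\Gamma^2=x'\Gamma x$. A function $F:\mathbb R^r\to(-\infty,\infty]$ is *$\Gamma$-convex* if $F-\frac12|\cdot|^2_\Gamma$ is convex and lower semicontinuous. We then call $e^{-F}$ *$\Gamma$-log-concave*.

A *trajectory* is a solution of $\dot\xi=A\xi+Bu$ with $u\in L^2$. Its energy is

$$\mathcal E_S(\xi)=\int\big(|u_t|^2+|\xi_t|_S^2\big)\,dt .$$

An $m\times r$ matrix $C$ with rows $c_i$ is a *flat output* if there are integers $d_i\ge1$ such that:

* the rows $c_iA^j$, $0\le j<d_i$, form a basis;
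* $c_iA^jB=0$ for $j<d_i-1$;
* the rows $c_iA^{d_i-1}B$ are independent.

Then $\xi\mapsto y=C\xi$ is an isomorphism from trajectories onto the Sobolev space $\prod_iH^{d_i}$. The state $\xi_t$ corresponds linearly to the derivatives $(y_i^{(j)}(t))_{j<d_i}$.

Every controllable pair has a flat output, by Brunovský's normal form [14]. If $R>0$, one can take $C=I$. For kinetic models with $x=(q,v)$, one can take $Cx=q$.

**Standing assumption.** We have $V(x)=V_0(x)+\Psi(Cx)$, where $S\le\nabla^2V_0\le S_+$ in the sense of distributions for some matrices $0\le S\le S_+$, and one of the following holds.

* **(I)** $\Psi=0$.
* **(II)** $C$ is a flat output, and $\Psi:\mathbb R^m\to(-\infty,\infty]$ is any lower semicontinuous convex function that is finite on some nonempty open set.

Let $D$ be the interior of $\{V<\infty\}$.

### The constants

For $\Gamma\ge0$, define the Riccati flow by

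$$|x|^2_{Q_t(\Gamma)}=\min\{\mathcal E_S(\xi)+|\xi_t|^2_\Gamma:\ \xi\text{ a trajectory on }[0,t],\ \xi_0=x\}.$$

The matrices $Q_t:=Q_t(0)$ increase with $t$.

Fix $\tau>0$. To each trajectory $\xi$ on $[0,\tau]$ we associate a *cut-off* trajectory $\hat\xi$ with $\hat\xi_0=\xi_0$ and $\hat\xi_\tau=0$.

* In case (I), $\hat\xi$ minimizes $\mathcal E_{S_+}$ under these constraints. Write the minimum as $|\xi_0|^2_{\Lambda_\tau}$.
* In case (II), $\hat\xi$ is defined by $C\hat\xi=\chi\,C\xi$. Here $\chi:[0,\tau]\to[0,1]$ is a fixed smooth function with $\chi(0)=1$ and $\chi(\tau)=0$, whose derivatives of orders $1,\dots,\max_i d_i-1$ vanish at both ends.

For $Z,\Gamma\ge0$ with $Z+Q_\tau(\Gamma)>0$, set

$$\kappa(Z,\Gamma)=\sup_{\xi\ne0}\frac{|\xi_0|_Z^2+\mathcal E_{S_+}(\hat\xi)}{|\xi_0|_Z^2+\mathcal E_S(\xi)+|\xi_\tau|^2_\Gamma}.\tag{1}$$

This is finite, because the denominator controls $|\xi_0|^2+\int|u|^2$. Testing with a minimizer of the denominator for given $\xi_0$ shows that it is at least $1$. In case (I),

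$$\kappa(Z,\Gamma)=\lambda_{\max}\big((Z+Q_\tau(\Gamma))^{-1}(Z+\Lambda_\tau)\big).$$

Suppose $(A,S)$ is detectable, which is weaker than the observability assumed in [1]. Then [15] there are $Q\ge0$ and $P>0$ with

$$A'Q+QA-QRQ+S=0,\qquad AP+PA'-PSP+R=0,$$

such that $A-RQ$ and $A-PS$ are stable. Put

$$N=P^{-1},\qquad M=N+Q,\qquad E_t=e^{t(A-RQ)},$$

$$\theta=1-\frac1{\kappa(N,Q)},\qquad \Theta_n=\prod_{j=0}^{n-1}\Big(1-\frac1{\kappa(N,Q_{j\tau})}\Big).$$

These constants do not depend on $\Psi$. They are also unchanged if all the matrices are replaced by direct sums of copies of themselves, however $V$ couples the copies.

When $0<\mu K_t1<\infty$, let $\mu^t(dx)=K_t1(x)\,\mu(dx)/\mu K_t1$. This is the law of the starting point given survival. We use the same letter for a measure and its density.

**Theorem A.** *Assume $(A,S)$ is detectable. Then $0<\theta<1$ and $\Theta_n\le c_*\theta^n$, with the dimension-free constant $c_*$ of (12). Let $n=\lfloor t/\tau\rfloor$.*

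**(a) Ground states.** *There are $\lambda\in\mathbb R$, a $Q$-log-concave function $h$, and an $N$-log-concave probability density $\eta$, both positive on $D$, such that*

$$K_th=e^{-\lambda t}h,\qquad \eta K_t=e^{-\lambda t}\eta,\qquad\eta(h)=1 .$$

**(b) Ground-state process.** *Let $\pi=h\eta$ and $K^h_tf=e^{\lambda t}h^{-1}K_t(hf)$. For every law $\mu$ on $D$,*

$$\operatorname{Ent}(\mu K_t^h\,|\,\pi)\le\theta^n\operatorname{Ent}(\mu\,|\,\pi).$$

*Moreover $\|K^h_t-\pi\|_{L^2(\pi)\to L^2(\pi)}\le\theta^{n/2}$. In particular, the spectral gap is at least $\log(1/\theta)/(2\tau)$.*

**(c) Conditioned flow.** *Let $\mu$ be any law, and let $\nu$ have an $N$-log-concave density, for example $\nu=\eta$. Whenever $\mu^t$ and $\nu^t$ are defined,*

$$\frac{W_2(\Phi_t\mu,\Phi_t\nu)^2}{2\|P\|}\le\operatorname{Ent}(\Phi_t\mu\,|\,\Phi_t\nu)\le\Theta_n\operatorname{Ent}(\mu^t\,|\,\nu^t).\tag{2}$$

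*For $n\geq1$ there is also a bound that applies to singular $\mu$:*

$$\operatorname{Ent}(\Phi_t\mu\,|\,\Phi_t\nu)\le\Theta_{n-1}\Big[r\log\kappa(N,0)+\int\log\frac{\sup\nu^t}{\nu^t(x)}\,\mu^t(dx)\Big].\tag{3}$$

**(d) Convergence.** *As $t\to\infty$,*

$$\operatorname{Ent}(\Phi_t\mu\,|\,\eta)+W_2(\Phi_t\mu,\eta)^2=O(\theta^{t/\tau})$$

*for every $\mu$ with compact support in $D$. If $(A,S)$ is observable and $V(x)\le ce^{c|x|}$ for some $c$, this holds for **every** probability measure $\mu$. The implied constant depends on $\mu$ and on the model.*

**(e) Arbitrary pairs.** *In case (I), for $n\ge1$ and any $\mu,\nu$ for which $\mu^t,\nu^t$ are defined,*

$$\max\Big\{\operatorname{Ent}(\Phi_t\mu\,|\,\Phi_t\nu),\ \frac{W_2(\Phi_t\mu,\Phi_t\nu)^2}{2\|P\|}\Big\}\le\tfrac12\Theta_{n-1}\|\Lambda_\tau-Q_t\|\;W_2(\mu^t,\nu^t)^2.$$

The second theorem evaluates the constants and shows how sharp they are. Convex potentials are always understood to be lower semicontinuous and finite on some nonempty open set.

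**Theorem B.**

1. **Quadratic potentials.** *If $V=\frac12|x|^2_S$ with $(A,S)$ detectable, case (I) with $S_+=S$ gives $\theta=\|M^{1/2}E_\tau M^{-1/2}\|^2$. This is the best constant in (b) at time $\tau$, for every $\tau$. With $\tau=t$, the constant in (e) is $O(e^{-2\beta t})$ for the exponent $\beta$ of [1].*

2. **Elliptic noise.** *If $R>0$, $(A,S)$ is detectable and $V$ is any $S$-convex potential, then (b) holds with $e^{-\alpha t}$ in place of $\theta^n$, where $\alpha=\lambda_{\min}(RM)$.*

3. **Kinetic oscillators.** *Let $dq=v\,dt$ and $dv=-(aq+\gamma v)\,dt+dw$, with $q,v\in\mathbb R^m$ and $a,\gamma\in\mathbb R$. Let $V=V(q)$ with $V-\frac\sigma2|q|^2$ convex. Assume $\sigma>0$, or else $\sigma=0$ and $a,\gamma>0$. Put*
$$a_c=\sqrt{a^2+\sigma},\qquad\gamma_c=\sqrt{\gamma^2+2(a_c-a)},\qquad b=\min(\gamma_c,\ a_c/\gamma_c).$$
*Then $\theta\le\frac12$ for $\tau=14/b$. The potential $\frac\sigma2|q|^2$ has gap at most $2b$, so this rate is optimal over the class up to a universal factor.*

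4. **A kinetic fundamental gap.** *Let $dq=v\,dt$ and $dv=dw$. Let $V=V(q)$ be convex and infinite outside a set of diameter $\ell$. Then (a), (b) and the second inequality of (2) hold with*
$$Q=N=0,\qquad \tau=25\,\ell^{2/3},\qquad\theta=\tfrac23,\qquad\Theta_n=(\tfrac23)^n.$$
*In particular, the gap is at least $\ell^{-2/3}/124$.*

5. **The rank in (II) is maximal.** *If $(A,S)$ is detectable and $C$ is any matrix of rank greater than $m$, then the gaps of $\frac12|x|_S^2+\Psi(Cx)$, over convex quadratic $\Psi$, have infimum zero.*

Item 2 also follows from (a) by the Bakry–Émery criterion. We include it because, in the reversible case, $\alpha/2$ is exactly the harmonic gap computed in [1]. The exponent $2/3$ in item 4 is forced by scaling.

## 3. The one-step inequality

Detectability is not needed in this section, except where $Q$ or $N$ appears.

Let $g=e^{-G}\not\equiv0$ be $\Gamma$-log-concave, with $\Gamma\ge0$. Define

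$$U=-\log K_\tau g,\qquad \mathsf K_x(dy)=\frac{K_\tau(x,dy)\,g(y)}{K_\tau g(x)}\quad\text{when }U(x)<\infty .$$

**Lemma 1.**

(i) *$U$ is $Q_\tau(\Gamma)$-convex.*

(ii) *Let $Z\ge0$ satisfy $Z+Q_\tau(\Gamma)>0$, and put $s=1/\kappa(Z,\Gamma)$. If $U(x)$ and $U(y)$ are finite and $z=(1-s)x+sy$, then*

$$\operatorname{Ent}(\mathsf K_x\,|\,\mathsf K_z)\le(1-s)U(x)+sU(y)-U(z)+\tfrac12s(1-s)|x-y|_Z^2.\tag{4}$$

(iii) *In case (I), $\operatorname{Ent}(\mathsf K_x\,|\,\mathsf K_y)\le\frac12|x-y|^2_{\Lambda_\tau-Q_\tau(\Gamma)}$.*

*Proof.* **Step 1: reduction to smooth data.** Replace $\Psi$ and $G-\frac12|\cdot|^2_\Gamma$ by their Moreau envelopes. These are convex, have Lipschitz gradients, increase to the original functions, and have a common affine minorant. The Feynman–Kac weights therefore decrease to the original weight, and are dominated by the integrable variable $\exp(c+c\sup_{t\le\tau}|X_t|)$.

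Hence the approximate functions $U$ increase to $U$, and the kernels converge in total variation wherever $U<\infty$. Relative entropy is lower semicontinuous, so all three statements pass to the limit. We may thus assume that $\nabla\Psi$ and $\nabla G$ are Lipschitz.

**Step 2: the control problem.** Consider processes

$$dX=(AX+Bu)\,dt+B\,dw$$

with deterministic starting point and progressively measurable control satisfying $\mathbb E\int_0^\tau|u|^2<\infty$. Put

$$J(X)=\mathbb E\Big[\int_0^\tau\big(\tfrac12|u_t|^2+V(X_t)\big)\,dt+G(X_\tau)\Big].$$

The Boué–Dupuis formula says that

$$-\log\mathbb Ee^{-F(w)}=\inf_u\mathbb E\Big[F\big(w+\textstyle\int_0^\cdot u\big)+\frac12\int|u|^2\Big]$$

whenever $F(w)$ and $e^{-F(w)}$ are integrable [16, Theorem 1.1]. Thus $U(x)=\inf\{J(X):X_0=x\}$. The infimum is attained, because $J$ is $C^1$ and strongly convex in $u$.

The law of $w+\int_0^\cdot u$ has entropy at most $\frac12\mathbb E\int|u|^2$ relative to Wiener measure [17, Proposition 1]. Tilt Wiener measure by the Feynman–Kac weight and project onto the endpoint. This gives

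$$\operatorname{Ent}\big(\operatorname{Law}(X_\tau)\,|\,\mathsf K_{X_0}\big)\le J(X)-U(X_0).\tag{5}$$

In particular, the optimal process from $x$ has terminal law $\mathsf K_x$.

The difference of two controlled processes is an adapted random trajectory. For such a trajectory $\xi$, write

$$\Delta(\xi)=J(X+\xi)-J(X)-J'(X)\xi,$$

and let $\psi_t(p)=\Psi(CX_t+p)-\Psi(CX_t)-\nabla\Psi(CX_t)\cdot p$. The function $\psi_t$ is convex, nonnegative and zero at $0$. It vanishes identically in case (I). The Hessian bounds give

$$\Delta(\xi)\ge\mathbb E\Big[\tfrac12\mathcal E_S(\xi)+\tfrac12|\xi_\tau|^2_\Gamma+\int_0^\tau\psi_t(C\xi_t)\,dt\Big].\tag{6}$$

The right side is at least $\frac12|\xi_0|^2_{Q_\tau(\Gamma)}$. So $J(X)-\frac12|X_0|^2_{Q_\tau(\Gamma)}$ is jointly convex in the starting point and the control. Minimizing over the control proves (i).

**Step 3: the cut-off.** Let $X$ and $Y$ be optimal from $x$ and $y$, driven by the same Brownian motion, and put $\xi=Y-X$.

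The trajectory $\hat\xi$ is adapted. In case (I) it is deterministic. In case (II), its control at time $t$ is a linear combination, with bounded coefficients, of $\xi_t$ and the control of $\xi$ at time $t$.

So $X+s\hat\xi$ is a controlled process that starts at $z$ and ends at $X_\tau$. By (5),

$$\operatorname{Ent}(\mathsf K_x\,|\,\mathsf K_z)\le J(X+s\hat\xi)-U(z).$$

Since $\hat\xi-\xi$ starts at $0$, optimality of $X$ gives $J'(X)\hat\xi=J'(X)\xi$. Therefore

$$J(X+s\hat\xi)=(1-s)U(x)+sU(y)+\Delta(s\hat\xi)-s\Delta(\xi).$$

In case (II), convexity gives $\psi_t(sC\hat\xi_t)=\psi_t(s\chi(t)C\xi_t)\le s\,\psi_t(C\xi_t)$. As $\hat\xi_\tau=0$, in both cases

$$\Delta(s\hat\xi)\le\mathbb E\Big[\tfrac{s^2}2\mathcal E_{S_+}(\hat\xi)+s\int_0^\tau\psi_t(C\xi_t)\,dt\Big].$$

Subtract $s$ times (6). The terms involving $\Psi$ cancel, and for every $s\in(0,1]$ we obtain

$$\Delta(s\hat\xi)-s\Delta(\xi)\le\tfrac s2\,\mathbb E\big[s\,\mathcal E_{S_+}(\hat\xi)-\mathcal E_S(\xi)-|\xi_\tau|^2_\Gamma\big].$$

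For $s=1/\kappa(Z,\Gamma)$, definition (1) bounds the bracket by $(1-s)|\xi_0|_Z^2$. This proves (ii). Taking $s=1$ in case (I) proves (iii). ∎

**Proposition 2.** *Let $f=e^{-H}$ be $Z$-log-concave, where $Z\ge0$ and $Z+Q_\tau(\Gamma)>0$. Suppose $\nu=fK_\tau g$ is a probability density, and put $\kappa=\kappa(Z,\Gamma)$. For all $\mu\ll\nu$ and all $x$ with $\nu(x)>0$,*

$$\operatorname{Ent}(\mu\mathsf K\,|\,\nu\mathsf K)\le\Big(1-\frac1\kappa\Big)\operatorname{Ent}(\mu\,|\,\nu),\qquad
\operatorname{Ent}(\mathsf K_x\,|\,\nu\mathsf K)\le r\log\kappa+\log\frac{\sup\nu}{\nu(x)}.$$

*Proof.* Put $s=1/\kappa$ and $\mathcal H(\mu)=\int\mu\log\mu\,dx$. By Lemma 1(i), $\nu=e^{-H-U}$ is strongly log-concave.

Let $\mu$ either have finite entropy relative to $\nu$, or be a Dirac mass at a point where $\nu>0$. Then $\mu$ has a finite second moment. Since $H$ and $U$ have affine minorants, both are integrable under $\mu$ and under $\nu$.

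Let $(x,y)$ be a $W_2$-optimal coupling of $(\mu,\nu)$, and let $\mu_s$ be the law of $z=(1-s)x+sy$. Given $(x,y)$, draw $x'$ from $\mathsf K_x$. Compare the law of $(z,x')$ with $\nu(dz)\mathsf K_z(dx')$. Data processing, the chain rule and convexity of entropy give

$$\operatorname{Ent}(\mu\mathsf K\,|\,\nu\mathsf K)\le\operatorname{Ent}(\mu_s\,|\,\nu)+\mathbb E\operatorname{Ent}(\mathsf K_x\,|\,\mathsf K_z).$$

Here $\operatorname{Ent}(\mu_s\,|\,\nu)=\mathcal H(\mu_s)+\mathbb E[H(z)+U(z)]$, and

$$H(z)\le(1-s)H(x)+sH(y)-\tfrac12s(1-s)|x-y|^2_Z.$$

When we add (4), both $U(z)$ and the quadratic terms cancel:

$$\operatorname{Ent}(\mu\mathsf K\,|\,\nu\mathsf K)\le\mathcal H(\mu_s)+(1-s)\,\mu(H+U)+s\,\nu(H+U).\tag{7}$$

Note that $\mathcal H(\nu)=-\nu(H+U)$. In the finite-entropy case, McCann's inequality [11] states that $\mathcal H(\mu_s)\le(1-s)\mathcal H(\mu)+s\mathcal H(\nu)$. Inserting it in (7) gives the first claim.

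If $\mu=\delta_x$, then $\mathcal H(\mu_s)=\mathcal H(\nu)+r\log\kappa$. The right side of (7) is then $r\log\kappa+(1-s)\big(\nu(\log\nu)-\log\nu(x)\big)$, which gives the second claim. ∎

To iterate, we need log-concavity to propagate forward in time as well. Differentiate $|\xi_t|_Q^2$ and $|\xi_t|^2_N$ along a trajectory on $[0,t]$ and use the Riccati equations. This yields

$$\mathcal E_S(\xi)+|\xi_t|_Q^2=|\xi_0|^2_Q+\int_0^t|u+B'Q\xi|^2,\tag{8}$$

$$|\xi_0|_N^2+\mathcal E_S(\xi)=|\xi_t|^2_N+\int_0^t|u-B'N\xi|^2.\tag{9}$$

By (8), $Q_t(Q)=Q$. So $K_t$ preserves $Q$-log-concavity.

**Lemma 3.** *If $f$ is log-concave, then $(f\,dx)K_t$ has a log-concave density. If $f$ is $N$-log-concave, so is that density.*

*Proof.* The Gaussian transition densities for the drifts $A$ and $-A$ satisfy

$$p^A_t(x,y)=e^{-t\operatorname{Tr}A}\,p_t^{-A}(y,x).$$

Hence the density of $(f\,dx)K_t$ is $e^{-t\operatorname{Tr}A}\check K_tf$, where $\check K$ is the Feynman–Kac semigroup with drift $-A$ and potential $V$. This follows by Riemann sums for finite $V$, and by monotone approximation in general.

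Apply Lemma 1(i), whose proof does not use flatness, to $\check K$. Trajectories for $-A$ are time reversals of trajectories for $A$. So (9) says that $N$ is a fixed point of the Riccati flow for $-A$. ∎

## 4. Ground states

Assume $(A,S)$ is detectable. The Riccati equations give

$$(A-RQ)M^{-1}+M^{-1}(A-RQ)'+R=0.$$

Consequently

$$\Sigma_t:=\int_0^tE_sRE_s'\,ds=M^{-1}-E_tM^{-1}E_t'\le M^{-1}.$$

By (8), $|x|^2_{Q_t}-|x|^2_Q=\min_y\big(|y-E_tx|^2_{\Sigma_t^{-1}}-|y|_Q^2\big)$. Replacing $\Sigma_t^{-1}$ by its lower bound $M$ gives

$$0\le Q-Q_t\le E_t'(Q+QPQ)E_t.\tag{10}$$

**Lemma 4.** *Theorem A(a) holds. Moreover, $h_t:=e^{\lambda t}K_t1$ converges pointwise to $h$. For each $\varepsilon>0$ there is $c_\varepsilon$ such that, for all large $t$,*

$$h_t(x)\le c_\varepsilon\exp\big(\varepsilon|x|^2-\tfrac12|x|^2_Q\big).$$

*Proof.* **The kernel.** The operator $K_t$ has a density $k_t(x,y)$, equal to $p_t^A(x,y)$ times the expectation of $e^{-\int V}$ under the Gaussian bridge. It vanishes unless $x,y\in\overline D$.

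The density is positive on $D\times D$. In case (I) this is clear. In case (II), choose a smooth curve in the interior of $\{\Psi<\infty\}$ whose derivatives at the two ends are those prescribed by $x$ and $y$. The corresponding trajectory lies in the support of the bridge, and $V$ is bounded near it.

For the potential $\frac12|x|_S^2$, Girsanov's theorem shows that the Doob transform by $e^{-|x|_Q^2/2}$ is the linear diffusion with drift $A-RQ$, as in [1, Theorem 7.1]. Its bridges are Gaussian, with mean linear in the endpoints and covariance independent of them. Since $V-\frac12|\cdot|_S^2$ has an affine minorant and $\Sigma_t^{-1}\ge M$,

$$k_t(x,y)\le\exp\Big(c_t(1+|x|+|y|)-\tfrac12|x|_Q^2+\tfrac12|y|_Q^2-\tfrac12|y-E_tx|^2_M\Big),$$

with $c_t$ locally bounded on $(0,\infty)$.

Put $\omega(x)=\exp(\frac12|x|_Q^2-\frac12|x|_N^2)$. We have

$$\tfrac12|y|_M^2-|y-E_tx|_M^2\le-\tfrac14|y|^2_M+3|E_tx|^2_M,$$

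and $E_t\to0$. Thus for each $\varepsilon>0$ and all large $t$,

$$\|k_t(x,\cdot)\|_{L^2(dy/\omega)}\le c'_t\exp\big(\varepsilon|x|^2-\tfrac12|x|_Q^2\big).\tag{11}$$

It follows that there is $t_0$ such that $K_t$ is Hilbert–Schmidt on $\mathsf H=L^2(D,\omega\,dx)$ for all $t\ge t_0$, with locally bounded norm.

**The eigenfunctions.** We use Jentzsch's theorem [18, Section V.6]. For a compact integral operator on $L^2$ with almost everywhere positive kernel, the spectral radius is a positive, algebraically simple eigenvalue. It has positive left and right eigenfunctions, and the rest of the spectrum has smaller modulus.

Apply this to $K_{t_0}$. Write the eigenvalue as $e^{-\lambda t_0}$, and the eigenfunctions as $h$ and $\eta$, with $\int h\eta=1$.

For $t\ge t_0$, the operator $K_t$ commutes with $K_{t_0}$, so it multiplies $h$ and $\eta$ by a common positive scalar. This scalar is measurable and multiplicative in $t$, so it equals $e^{-\lambda t}$. The semigroup property extends the eigenvalue equations to all $t>0$. Moreover, $e^{\lambda t}K_t\to h\otimes\eta$ in operator norm as $t\to\infty$.

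Apply this convergence to $e^{-|x|^2_Q/2}\in\mathsf H$, and its adjoint version to $e^{-|x|_N^2/2}\in L^2(dx/\omega)$. By Lemmas 1 and 3, $h$ and $\eta$ are almost everywhere limits of $Q$-log-concave and $N$-log-concave functions respectively.

Finite convex functions that converge almost everywhere on $D$ to finite values converge locally uniformly there. So $h$ and $\eta$ have versions with the stated log-concavity. Applying $e^\lambda K_1$ once more makes the eigenvalue equations hold pointwise. Since $N>0$, the function $\eta$ is integrable, and we normalize so that $\eta(1)=\eta(h)=1$.

**The functions $h_t$.** By Lemma 1(i), $K_t1$ is $Q_t$-log-concave. It therefore lies in $\mathsf H$ once $2Q_t-Q+N>0$, which holds for large $t$ by (10). As $\eta(h_t)=1$, we obtain $h_t\to h$ in $\mathsf H$.

Finally, write $h_t=e^{\lambda t'}K_{t'}h_{t-t'}$ with $t'$ large and fixed. Then (11) and Cauchy–Schwarz give the pointwise convergence and the bound. ∎

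## 5. Proof of Theorem A

**The constants.** Let $\kappa=\kappa(N,Q)$. Test (1) with $\xi_t=E_t\xi_0\ne0$. The denominator is $|\xi_0|^2_M$. The numerator is strictly larger by (8), because a trajectory with feedback $u=-B'Q\xi$ cannot reach $0$. So $1<\kappa<\infty$, that is, $0<\theta<1$.

Put $\varepsilon_j=\lambda_{\max}(M^{-1}(Q-Q_{j\tau}))\in[0,1)$. These numbers are summable by (10). By (9), the denominator of (1) with $Z=N$ equals

$$|\xi_\tau|^2_{N+\Gamma}+\int_0^\tau|u-B'N\xi|^2.$$

Hence $\kappa(N,Q_{j\tau})\le\kappa/(1-\varepsilon_j)$, and

$$\Theta_n\le\prod_{j<n}\Big(\theta+\frac{\varepsilon_j}\kappa\Big)\le c_*\theta^n,\qquad c_*=\exp\Big(\frac1{\kappa-1}\sum_{j\ge0}\varepsilon_j\Big).\tag{12}$$

**Part (a)** is Lemma 4.

**Part (b).** Apply Proposition 2 with $f=e^{\lambda\tau}\eta$ and $g=h$. Then $\nu=\pi$ and $\mathsf K=K_\tau^h$. Iterate $n$ times, and use data processing on the remaining time interval.

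For the $L^2$ bound, take $\mu=(1+\varepsilon\varphi)\pi$ with $\varphi$ bounded and centered, and expand the entropy inequality to second order in $\varepsilon$. This gives $\|(K_t^h)^*\varphi\|^2\le\theta^n\|\varphi\|^2$. Density and duality finish the proof.

**Part (c).** For $0\le j\le n$, let $\mu_j$ be the probability measure proportional to

$$K_{t-j\tau}1(x)\,(\mu K_{j\tau})(dx),$$

and define $\nu_j$ in the same way. Then $\mu_0=\mu^t$ and $\nu_0=\nu^t$.

Both sequences pass from step $j$ to step $j+1$ through the kernel $\mathsf K$ associated with $g=K_{t-(j+1)\tau}1$. By Lemma 1(i) and the monotonicity of $Q_t$, this $g$ is $Q_{(n-1-j)\tau}$-log-concave. By Lemma 3, $\nu K_{j\tau}$ has an $N$-log-concave density. Proposition 2 gives

$$\operatorname{Ent}(\mu_{j+1}\,|\,\nu_{j+1})\le\Big(1-\frac1{\kappa(N,Q_{(n-1-j)\tau})}\Big)\operatorname{Ent}(\mu_j\,|\,\nu_j).$$

One further Markov kernel maps $\mu_n$ and $\nu_n$ to $\Phi_t\mu$ and $\Phi_t\nu$. This proves the second inequality of (2). For $n\geq1$ it also proves

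$$\operatorname{Ent}(\Phi_t\mu\,|\,\Phi_t\nu)\le\Theta_{n-1}\operatorname{Ent}(\mu_1\,|\,\nu_1).\tag{13}$$

To get (3), bound $\operatorname{Ent}(\mu_1\,|\,\nu_1)$ using convexity and the second claim of Proposition 2, and note that $\kappa(N,\Gamma)\le\kappa(N,0)$.

The first inequality of (2) is Talagrand's inequality $W_2(\cdot,\rho)^2\le2\|N^{-1}\|\operatorname{Ent}(\cdot\,|\,\rho)$, which holds for every $N$-log-concave law $\rho$ [19]. We apply it to $\rho=\Phi_t\nu$.

**Part (d).** We first check that in both situations

$$\int e^{\varepsilon|x|^2-|x|_Q^2/2}\,\big(1+|\log\eta(x)|\big)\,\mu(dx)<\infty\quad\text{for small }\varepsilon>0.\tag{14}$$

For compact support in $D$ this is clear.

In the second situation, $D=\mathbb R^r$, and observability gives $Q>0$. Jensen's inequality under the bridge gives $k_1(x,y)\ge\exp(-c'e^{c'|y|})$ for $|x|\le1$. Since $\eta=e^\lambda\eta K_1$ and $\eta$ is bounded, $|\log\eta(y)|\le c''e^{c''|y|}$. The integrand in (14) is therefore bounded.

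Now apply (3) with $\nu=\eta$, so that $\nu^t=\eta h_t$. Using $-u\log u\le1$, the integral in (3) is at most

$$\log\sup(\eta h_t)+\frac{\mu(h_t|\log\eta|)+1}{\mu(h_t)}.$$

The first term is bounded above for large $t$, by Lemma 4 and the Gaussian decay of $\eta$. By Lemma 4 and (14), the numerator is bounded and $\mu(h_t)\to\mu(h)>0$. Now (12) and Talagrand's inequality give (d).

**Part (e).** In case (I), the bridge formula shows that $k_\tau$ is continuous and at most $e^{c(1+|x|+|y|)}$. So $k_\tau(y,\cdot)$ is the pointwise limit of the densities of $\mathcal N(y,\varepsilon I)K_\tau$ as $\varepsilon\to0$. By Lemma 3 it is $N$-log-concave.

The proof of (13) uses only the steps $j\ge1$, so it applies to $\mu=\delta_x$ and $\nu=\delta_y$. For the first step, use Lemma 1(iii) with $g=K_{t-\tau}1$, noting that $Q_\tau(Q_{t-\tau})=Q_t$. This gives

$$\operatorname{Ent}(\Phi_t\delta_x\,|\,\Phi_t\delta_y)\le\tfrac12\Theta_{n-1}|x-y|^2_{\Lambda_\tau-Q_t}.$$

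Talagrand's inequality gives the corresponding $W_2$ bound.

Finally, $\Phi_t\mu=\int\Phi_t\delta_x\,\mu^t(dx)$. Integrate against an optimal coupling of $\mu^t$ and $\nu^t$, and use the joint convexity of $\operatorname{Ent}$ and $W_2^2$. ∎

## 6. Proof of Theorem B

**Item 1.** By (8), $\Lambda_\tau=Q+E_\tau'\Sigma_\tau^{-1}E_\tau$. With $F=M^{1/2}E_\tau M^{-1/2}$,

$$M^{-1/2}(N+\Lambda_\tau)M^{-1/2}=I+F'(I-FF')^{-1}F=(I-F'F)^{-1}.$$

Hence $\theta=\|F\|^2$. Here $\pi=\mathcal N(0,M^{-1})$. For $\mu=\mathcal N(x,M^{-1})$, the ratio of the entropies at times $\tau$ and $0$ is $|E_\tau x|^2_M/|x|_M^2$. So the constant $\theta$ is attained.

By (10), $\|\Lambda_t-Q_t\|=O(\|E_t\|^2)$ as $t\to\infty$. The Riccati equations give

$$(I+PQ)(A-RQ)=(A-PS)(I+PQ).$$

Thus $\|E_t\|=O(e^{-\beta t})$ whenever $\|e^{t(A-PS)}\|=O(e^{-\beta t})$, and the latter is the definition of $\beta$ in [1].

**Item 2.** Use case (II) with $C=I$, $S_+=S$ and $\chi(t)=1-t/\tau$. Then $\hat\xi=\chi\xi$ has control $\chi u-\tau^{-1}B^{-1}\xi$.

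Take $Z=N$ and $\Gamma=Q$ in (1), and normalize the denominator to $1$. Identity (9) on $[0,t]$ and identity (8) on $[t,\tau]$ give $|\xi_t|_M^2\le1$. Hence $|B^{-1}\xi_t|^2\le1/\alpha$. By the triangle inequality,

$$\sqrt{\kappa(N,Q)}\le1+(\alpha\tau)^{-1/2}.$$

Apply Theorem A(b) with $\tau=t/n$ and let $n\to\infty$.

**Item 3.** Use case (II) with $Cx=q$, $S_+=S=\sigma C'C$ and

$$\chi(t)=1-3(t/\tau)^2+2(t/\tau)^3,\qquad |\dot\chi|\le\frac3{2\tau},\qquad|\ddot\chi|\le\frac6{\tau^2}.$$

Extend $\chi$ by $1$ to the left and by $0$ to the right. Extend a trajectory $\xi=(q,\dot q)$ by the feedback $u=B'N\xi$ for $t<0$, and by $u=-B'Q\xi$ for $t>\tau$. The extension decays at both ends, since $A-RQ$ is stable and $A+RN=-P(A-PS)'P^{-1}$.

By (8) and (9), the denominator of $\kappa(N,Q)$ is the energy of $q$ on the whole line. The numerator is the energy of $\chi q$ on the whole line. For real $p$,

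$$(a-p^2)^2+\gamma^2p^2+\sigma=(a_c-p^2)^2+\gamma_c^2p^2.$$

By Plancherel's theorem, the two energies are therefore $\|Lq\|^2$ and $\|L(\chi q)\|^2$, where $L=\partial_t^2+\gamma_c\partial_t+a_c$.

The symbol of $L$ has modulus at least $\gamma_c|p|\ge b|p|$. Its squared modulus is also at least $\min(a_c^2,\gamma_c^2a_c/2)$. This is at least $\gamma_c^2b^2/2$, because $b\le a_c/\gamma_c$ and $b^2\le a_c$. So if $\|Lq\|=1$, then

$$\|\dot q\|\le1/b,\qquad\gamma_c\|q\|\le\sqrt2/b,\qquad\|q\|\le\sqrt2/b^2.$$

Since $L(\chi q)=\chi Lq+2\dot\chi\dot q+\gamma_c\dot\chi q+\ddot\chi q$, we get

$$\sqrt{\kappa(N,Q)}\le1+\frac{3(2+\sqrt2)}{2b\tau}+\frac{6\sqrt2}{(b\tau)^2}.$$

For $b\tau=14$ the right side is less than $1.41$. Hence $\theta\le\frac12$.

For $V=\frac\sigma2|q|^2$, the closed-loop trajectories are the decaying solutions of the Euler–Lagrange equation $L^*Lq=0$. The eigenvalues of $A-RQ$ are thus the roots of $z^2+\gamma_cz+a_c$. One root satisfies

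$$|\operatorname{Re}z|\le\min(\gamma_c/2,\ 2a_c/\gamma_c)\le2b.$$

It is an eigenvalue of the generator of $K^h$, with a linear eigenfunction. So the gap is at most $2b$.

**Item 4.** Translate $q$ so that $|q|\le\ell$ wherever $V$ is finite.

Then $V\ge\frac12|q|^2-c$, and $(A,C'C)$ is observable. The kernel bounds and Jentzsch's theorem in Lemma 4 need only this lower bound and the positivity of the kernel. Applied with the Riccati matrices of $C'C$, they produce $h$ and $\eta$. These functions are log-concave by Lemmas 1 and 3 with $S=0$. Also, comparison with the quadratic potential gives $K_t1\in\mathsf H$ for large $t$, so $\eta(1)=e^{\lambda t}\eta(K_t1)<\infty$. This proves (a).

It remains to prove the first inequality of Proposition 2 with factor $2/3$, for all log-concave $f$ and $g$. The proofs of (b) and of the second inequality of (2) then apply unchanged.

First replace $V$ by $V+\frac\sigma2|q|^2$, where $\sigma=10^4\tau^{-4}$. For this potential $Q_\tau>0$, and we estimate $\kappa(0,0)$ with the cubic $\chi$ above. Rescale time to $[0,1]$ and normalize so that $\|\ddot q\|^2+10^4\|q\|^2=1$. Then $\|q\|\le1/100$ and $\|q\|\,\|\ddot q\|\le1/200$. Since $\dot\chi$ vanishes at both ends, integration by parts gives

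$$\|\dot\chi\dot q\|^2=-\int\dot\chi^2\,q\cdot\ddot q-2\int\dot\chi\ddot\chi\,q\cdot\dot q\le\frac9{800}+\frac{12}{100}\|\dot\chi\dot q\|.$$

Hence $\|\dot\chi\dot q\|\le0.182$, and

$$\kappa(0,0)\le(1+2\cdot0.182+0.06)^2<2.03 .$$

We now remove the added potential by the Holley–Stroock argument [20]. Let

$$\Pi(dx,dy)=f(x)\,dx\,K_\tau(x,dy)\,g(y),$$

and let $\Pi'$ be the same measure for the modified potential. For $\tau=25\ell^{2/3}$ we have $\sigma\ell^2\tau/2=0.32$. Thus $e^{-0.32}\,\Pi\le\Pi'\le\Pi$.

Fix $\varphi=d\mu/d\nu$ with finite entropy, and consider

$$\int\Big(\varphi(x)\log\frac{\varphi(x)}c-\varphi(x)+c\Big)\,\Pi(dx,dy).$$

Let $I_0(\Pi)$ be its infimum over constants $c>0$, and let $I_1(\Pi)$ be its infimum over positive functions $c(y)$. The integrand is nonnegative, so both quantities are monotone and homogeneous in $\Pi$. The optimal $c$ is the mean of $\varphi$ in the first case, and its conditional mean given $y$ in the second. Therefore

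$$I_0(\Pi)=\operatorname{Ent}(\mu\,|\,\nu),\qquad I_1(\Pi)=\operatorname{Ent}(\mu\,|\,\nu)-\operatorname{Ent}(\mu\mathsf K\,|\,\nu\mathsf K).$$

After normalization, Proposition 2 for the modified potential says that $I_0(\Pi')\le2.03\,I_1(\Pi')$. Hence

$$I_0(\Pi)\le2.03\,e^{0.32}\,I_1(\Pi)\le3\,I_1(\Pi).$$

This is contraction by the factor $2/3$. The gap bound follows from $\log(3/2)/50>1/124$.

**Item 5.** Put $A_c=A-RQ$. Since $\operatorname{rank}C>m$, the row space of $C$ contains a vector $c'\ne0$ with $c'A_c^{-1}B=0$. The function

$$\phi(z)=c'(z-A_c)^{-1}R\,(-z-A_c')^{-1}c$$

is analytic near $0$ and vanishes at $0$. On the imaginary axis it equals $|c'(z-A_c)^{-1}B|^2$, so by controllability it is not identically zero. By the open mapping theorem, for all large $j$ there are points $z_j\to0$ with $\phi(z_j)=-1/j$.

Consider the potential $\frac12|x|_S^2+\frac j2(c'x)^2$. Its closed-loop eigenvalues, together with their negatives, are the eigenvalues of the Hamiltonian matrix [15]

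$$\begin{pmatrix}A_c&-R\\-jcc'&-A_c'\end{pmatrix}.$$

The characteristic polynomial of this matrix is $\det(z-A_c)\det(z+A_c')\,(1+j\phi(z))$. So one of $\pm z_j$ is a closed-loop eigenvalue, and the gap is at most $|z_j|$, which tends to $0$. ∎

## References

1. P. Del Moral, E. Horton, *Quantum harmonic oscillators and Feynman–Kac path integrals for linear diffusive particles*, arXiv:2106.14592.
2. G. Metafune, D. Pallara, E. Priola, *Spectrum of Ornstein–Uhlenbeck operators in $L^p$ spaces with respect to invariant measures*, J. Funct. Anal. 196 (2002).
3. P. Monmarché, *Generalized Γ calculus and application to interacting particles on a graph*, Potential Anal. 50 (2019). A. Arnold, C. Schmeiser, B. Signorello, *Propagator norm and sharp decay estimates for Fokker–Planck equations with linear drift*, Commun. Math. Sci. 20 (2022).
4. M. V. H. Nguyen, S. Park, *A PDE approach to quantitative asymptotic stability of the optimal filter in the linear detectable setting*, arXiv:2610.02850.
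5. G. Ferré, M. Rousset, G. Stoltz, arXiv:1807.00390. P. Del Moral, E. Horton, A. Jasra, arXiv:2112.03751. M. Arnaudon, P. Del Moral, E. M. Ouhabaz, arXiv:2301.03484.
6. A. Guillin, B. Nectoux, L. Wu, J. Eur. Math. Soc. 26 (2024). N. Champagnat, T. Lelièvre, M. Ramil, J. Reygner, D. Villemonais, arXiv:2410.01042. K. Carrapatoso, P. Gabriel, R. Medina, S. Mischler, arXiv:2407.10530.
7. H. J. Brascamp, E. H. Lieb, J. Funct. Anal. 22 (1976). B. Andrews, J. Clutterbuck, *Proof of the fundamental gap conjecture*, arXiv:1006.1686. A. Carbotti, arXiv:2603.29989.
8. W. Oçafrain, *Convergence to quasi-stationarity through Poincaré inequalities and Bakry–Émery criteria*, arXiv:2001.07794.
9. N. Whiteley, *Dimension-free Wasserstein contraction of nonlinear filters*, arXiv:1708.01582.
10. C. Borell, *Diffusion equations and geometric inequalities*, Potential Anal. 12 (2000).
11. R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997).
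12. J. Altschuler, S. Chewi, *Shifted composition I: Harnack and reverse transport inequalities*, arXiv:2311.14520.
13. F. Ascolani, H. Lavenant, G. Zanella, *Entropy contraction of the Gibbs sampler under log-concavity*, arXiv:2410.00858.
14. P. Brunovský, *A classification of linear controllable systems*, Kybernetika 6 (1970).
15. P. Lancaster, L. Rodman, *Algebraic Riccati Equations*, Oxford University Press, 1995.
16. Y. Hariya, S. Watanabe, *The Boué–Dupuis formula and the exponential hypercontractivity in the Gaussian space*, arXiv:2110.14852.
17. J. Lehec, *Representation formula for the entropy and functional inequalities*, Ann. Inst. H. Poincaré Probab. Statist. 49 (2013).
18. H. H. Schaefer, *Banach Lattices and Positive Operators*, Springer, 1974.
19. F. Otto, C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000).
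20. R. Holley, D. Stroock, *Logarithmic Sobolev inequalities and stochastic Ising models*, J. Stat. Phys. 46 (1987).
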